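# THE FABER–KRAHN INEQUALITY FOR PUCCI'S MINIMAL OPERATOR

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For the Laplacian, the ball has the least first Dirichlet eigenvalue among all domains of $\mathbb R^N$, $N\ge2$, with a given volume. This is the Faber–Krahn inequality. Its classical proof symmetrizes the Rayleigh quotient, so it gives no information on operators without a variational structure.

In this note we take up the question for Pucci's minimal operator. For $0<\lambda<\Lambda$ and a symmetric matrix $X$ with eigenvalues $e_i$, it is given by
$$
\mathcal M^-_{\lambda,\Lambda}(X)=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i=\inf_{\lambda I\le A\le \Lambda I}\operatorname{tr}(AX).
$$
By a domain we mean a bounded connected open set with smooth boundary. For every domain $\Omega$ there is exactly one number $\mu^-(\Omega)$ for which the problem
$$
\mathcal M^-_{\lambda,\Lambda}(D^2u)+\mu^-(\Omega)\,u=0,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega, \tag{1.1}
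$$
has a solution. The solution is unique up to a factor and belongs to $C^2(\Omega)\cap C(\overline\Omega)$, and $\mu^-$ decreases when the domain grows; see [5], [7], [16]. This number is the larger of the two half-eigenvalues of Pucci's operators. The smaller one, attached to $\mathcal M^+_{\lambda,\Lambda}$, is not discussed here. The quantity $\Phi(\Omega)=\mu^-(\Omega)|\Omega|^{2/N}$ is invariant under dilations, and the problem is to decide whether
$$
\Phi(\Omega)\ge\Phi(B), \tag{1.2}
$$
where $B$ is the unit ball.

The Faber–Krahn inequality for Pucci's operators was posed as an open question by Birindelli and Demengel [3]. Birindelli and Leoni [4] showed that, for the maximal operator, the most symmetric member of an explicit family of plane domains is optimal within that family; see [15] for work in dimension three. For the minimal operator, Crasta and Fragalà [8] proved a Brunn–Minkowski inequality. It makes the ball optimal among convex sets of given mean width, which is weaker than (1.2). Recently the same authors [9] obtained the Faber–Krahn inequality for the normalized $p$-Laplacian with $p\ge2$, a problem raised in [10]. To our knowledge, (1.2) has not been proved or disproved for any pair $\lambda<\Lambda$.

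Our purpose is to show that the answer depends on the ellipticity ratio. Let $\xi_N$ be the first positive critical point of $t^{1-N/2}J_{N/2}(t)$, so that $\xi_N^2$ is the first nonzero Neumann eigenvalue of $B$. We prove that **(1.2) holds for every domain, with equality only for balls, if**
$$
\frac\Lambda\lambda\le 1+\frac{\xi_N^2}{(N-1)^2}. \tag{1.3}
$$
This covers $\Lambda/\lambda\le4.38$ for $N=2$, $\Lambda/\lambda\le 2.08$ for $N=3$, and $\Lambda/\lambda\le N/(N-1)$ for all $N$. In the other direction we prove that **(1.2) fails for a spherical shell if**
$$
\Big(1-\frac\lambda\Lambda\Big)\log\Big(\frac\Lambda\lambda(N-1)\Big)\ge20. \tag{1.4}
$$
Finally, in the plane and for every ratio, we show that (1.2) holds for convex domains close to the disc.

We start from an idea of Esteban, Felmer and Quaas [11]. They consider the linear operator
$$
Q^-_{\lambda,\Lambda}u=\Lambda\Delta u-(\Lambda-\lambda)\frac{\partial^2u}{\partial r^2},
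$$
which acts on radial functions as $\lambda$ times the Laplacian in dimension $\widetilde N_-=\frac\Lambda\lambda(N-1)+1$. They then carry the critical exponents obtained from this change of dimension over to non-radial domains. We use the same change of dimension for the eigenvalue. The eigenfunction of the ball solves an equation in dimension $N$ near the centre and in dimension $\widetilde N_-$ near the boundary. We show that the rearranged eigenfunction of any domain is a subsolution of this radial equation, up to an isoperimetric deficit. The deficit has a favourable sign when $\widetilde N_--N$ is small enough, and this gives (1.3). On the other hand, a hole of radius $s$ removes a volume of order $s^N$, while it changes the eigenvalue only by about $(Cs)^{\widetilde N_--1}$. This leads to (1.4).

Two consequences are worth pointing out. In each dimension the Faber–Krahn inequality is true for some ratios $\Lambda/\lambda>1$ and false for others. Also, for each fixed ratio $\Lambda/\lambda>1$ it is false in all sufficiently high dimensions. We do not decide (1.2) for all the ratios between (1.3) and (1.4), and the constant in (1.4) is not optimized. We conjecture that (1.2) holds for all ratios when $\Omega$ is convex.

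In Section 2 we describe the radial eigenfunction and prove (1.2) under condition (1.3). Section 3 is devoted to shells, and Section 4 to perturbations of the disc.

## 2. The case of a small ellipticity ratio.

We begin with the radial problem and then pass to general domains. Dividing the operator by $\Lambda$, we assume from now on that $\Lambda=1$, and we put
$$
\kappa=\lambda/\Lambda,\qquad n=N-1,\qquad d=n/\kappa=\widetilde N_--1,\qquad \omega=|S^{N-1}|,\qquad \mu=\mu^-(B).
$$
If $X=X^+-X^-$ is the decomposition into positive and negative parts, the operator is
$$
\mathcal M(X)=\operatorname{tr}X-(1-\kappa)\operatorname{tr}X^+=\kappa\operatorname{tr}X-(1-\kappa)\operatorname{tr}X^-. \tag{2.1}
$$

By uniqueness, the eigenfunction of a ball or a shell is radial. Let $W(r)>0$ solve $\mathcal M(D^2W)+\nu W=0$ with $\nu>0$. Set $q=-W'/W$ and $\Theta(t)=\min\{t,t/\kappa\}$. The eigenvalues of $D^2W$ are $W''$ and $W'/r$, the latter with multiplicity $n$. Hence
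$$
q'=q^2+\Theta\Big(\nu-\frac{nq}r\Big)\quad\text{where }q\ge0,\qquad q'\ge q^2+\nu\quad\text{where }q\le0. \tag{2.2}
$$
Where $q\ge0$, the sign of $W''$ is that of $nq-\nu r$. At a boundary sphere we have $W'\neq0$, by uniqueness for the ordinary differential equation. Thus $q\to+\infty$ at an outer boundary and $q\to-\infty$ at an inner one.

**Lemma 2.1.** *Let $U$ be the eigenfunction of $B$, let $q=-U'/U$, and put $r_0=\xi_N/\sqrt\mu$. Then $r_0<1$, $\xi_N^2>n$ and $U'<0$ in $(0,1]$. Moreover*
$$
aU''+\frac nrU'+\mu U=0,\qquad\text{where}\quad a=1\ \text{ in }(0,r_0),\quad a=\kappa\ \text{ in }(r_0,1), \tag{2.3}
$$
*and $nq>\mu r$ in $(r_0,1)$.*

**Proof.** At the origin $NU''(0)=-\mu U(0)$, so $q\sim\mu r/N$. By (2.2), $q$ then stays positive. Since $q\to\infty$ as $r\to1$, there is a first point $r_0\in(0,1)$ where $nq=\mu r$.

In $B_{r_0}$ the function $U$ is concave and $\Delta U+\mu U=0$. Hence $f=-U'$ is a multiple of $r^{1-N/2}J_{N/2}(\sqrt\mu\, r)$. Its first critical point is $r_0$, so $\mu r_0^2=\xi_N^2$. Multiplying $(r^nf')'+(\mu-n/r^2)r^nf=0$ by $f$ and integrating over $(0,r_0)$, we find $\mu r_0^2>n$.

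At any point $r\ge r_0$ where $nq=\mu r$, equation (2.2) gives $q'=\mu^2r^2/n^2>\mu/n$. Therefore $nq>\mu r$ in $(r_0,1)$. There $U''>0$, and (2.3) follows. $\Box$

For non-radial level sets we need the volumetric Minkowski inequality. It is stated with $|H|$ in [1, Theorem 1.5]. We need it with $H^+$, as in [14], and we explain how this form follows from [1].

**Lemma 2.2.** *Let $E$ be a bounded open set with smooth boundary and $|E|=|B_\rho|>0$. Let $H$ be the sum of the principal curvatures of $\partial E$, positive for a ball. Then*
$$
\int_{\partial E}H^+\ge n\,\omega\,\rho^{\,n-1}.
$$

**Proof.** Filling the holes of $E$ increases $\rho$ and removes boundary components, so we may assume that there are no holes. If $N=2$, each boundary curve then has total curvature $2\pi$, and we are done.

Let $N\ge3$ and $1<p<N-1$. Let $\psi$ be the $p$-capacitary potential of $E$. Let $C_p$ be its $p$-capacity, normalized so that the capacity of $B_\rho$ is $\rho^{N-p}$. The two "effective inequalities" proved in [1] (see Section 2.2 there) state that
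$$
\Big(\frac{N-p}{p-1}\Big)^p\omega\,C_p^{\frac{N-p-1}{N-p}}\le\int_{\partial E}|\nabla\psi|^p\le\frac{N-p}{p-1}\int_{\partial E}|\nabla\psi|^{p-1}\frac Hn .
$$
We bound $H$ by $H^+$ and apply Hölder's inequality. Since $C_p\ge\rho^{N-p}$ by the isocapacitary inequality, we obtain $\int_{\partial E}(H^+/n)^p\ge\omega\rho^{N-p-1}$. It remains to let $p\to1$. $\Box$

We can now state the main result.

**Theorem 2.1.** *Assume (1.3). Then $\Phi(\Omega)\ge\Phi(B)$ for every domain $\Omega\subset\mathbb R^N$, and equality holds only if $\Omega$ is a ball.*

The proof integrates over level sets, following Talenti [17]. Curvature integrals of level sets were used in a related way by Tso [18] for Hessian equations.

We may assume that $|\Omega|=|B|$. Let $u$ solve (1.1) and write $\mu_\Omega=\mu^-(\Omega)$. For $t>0$ the set $\{u=t\}$ has measure zero, since $D^2u=0$ almost everywhere on it, which the equation forbids. Hence there is a continuous, strictly decreasing function $v$ on $[0,1]$, with $v(0)=\max u$ and $v(1)=0$, such that the sets $\Omega_r=\{u>v(r)\}$ satisfy $|\Omega_r|=|B_r|$. We define
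$$
F(r)=-\frac1\omega\int_{\Omega_r}\Delta u ,\qquad 0\le r<1.
$$
This function is locally Lipschitz in $[0,1)$, because $\Delta u$ is locally bounded. One more preliminary result is needed.

**Proposition 2.1.** *The function $v$ is locally Lipschitz in $(0,1)$, and $0\le F\le Cr^N$. The deficit $D=F+r^nv'$ is nonnegative almost everywhere. For both $a=1$ and $a=\kappa$,*
$$
aF'+(1-a)\frac nr(F-D)\le\mu_\Omega\,r^nv\qquad\text{a.e. in }(0,1). \tag{2.4}
$$
*If $D=0$ almost everywhere, then $\Omega$ is a ball.*

**Proof.** Let $0<r_1<r_2<1$, $t_i=v(r_i)$ and $G=\Omega_{r_2}\setminus\Omega_{r_1}$. Testing $-\Delta u$ with $\min\{(u-t_2)^+,t_1-t_2\}$ gives
$$
\int_G|\nabla u|^2=\int_{t_2}^{t_1}\int_{\{u>t\}}(-\Delta u)\,dx\,dt\le\omega\,(t_1-t_2)\max_{[r_1,r_2]}F .
$$
In particular $F\ge0$. Let $P(t)$ be the perimeter of $\{u>t\}$. By the coarea formula and the Cauchy–Schwarz inequality,
$$
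\Big(\int_{t_2}^{t_1}P(t)\,dt\Big)^2\le\omega^2\,\frac{r_2^N-r_1^N}{N}\,(t_1-t_2)\max_{[r_1,r_2]}F. \tag{2.5}
$$
The isoperimetric inequality gives $P(t)\ge\omega r_1^n$ for $t_2<t<t_1$. So (2.5) shows that $v$ is locally Lipschitz and that $-r^nv'\le F$. Thus $D\ge0$.

By (2.1) we have $-\Delta u\le\mu_\Omega u$. Integration over $G$ gives (2.4) for $a=1$, and this yields $F\le Cr^N$.

To treat $a=\kappa$, we claim that
$$
\int_G\operatorname{tr}(D^2u)^-\ge n\,\omega\,r_1^{\,n-1}(t_1-t_2). \tag{2.6}
$$
Take smooth functions $u_j$ converging to $u$ in $C^2$ on the compact set $K=\{u\ge t_2/2\}$, and let $\varepsilon_j=\max_K|u_j-u|$. By Sard's theorem, for almost every $t\in(t_2+\varepsilon_j,t_1-\varepsilon_j)$ the set $\{x\in K:u_j>t\}$ is a smooth open set. It contains $\Omega_{r_1}$, and its boundary lies in $G$. If $\Pi$ is the projection on the tangent plane to this boundary, then
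$$
|\nabla u_j|\,H=-\operatorname{tr}(\Pi D^2u_j)\le\operatorname{tr}(D^2u_j)^- .
$$
The coarea formula and Lemma 2.2 now give
$$
\int_G\operatorname{tr}(D^2u_j)^-\ge n\,\omega\, r_1^{\,n-1}(t_1-t_2-2\varepsilon_j),
$$
and (2.6) follows in the limit.

By (2.1), the equation reads $-\kappa\Delta u+(1-\kappa)\operatorname{tr}(D^2u)^-=\mu_\Omega u$. We integrate it over $G$, use (2.6), divide by $r_2-r_1$ and let $r_2\to r_1$. The result is
$$
\kappa F'-(1-\kappa)\,n\,r^{n-1}v'\le\mu_\Omega r^nv .
$$
Since $-r^nv'=F-D$, this is (2.4) for $a=\kappa$.

Finally assume $D=0$. By (2.5), the locally Lipschitz function $r\mapsto\int_{\Omega_r}|\nabla u|$ has derivative at most $\omega(r^nF|v'|)^{1/2}=\omega r^n|v'|$. Integrating, we get
$$
\int_{t_2}^{t_1}P(t)\,dt\le\int_{t_2}^{t_1}\omega\,\big(v^{-1}(t)\big)^n\,dt .
$$
So equality holds in the isoperimetric inequality for almost every $t$, and these sets $\{u>t\}$ are balls up to null sets. Letting $t\to0$, we see that $\Omega$ is a ball. $\Box$

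**Proof of Theorem 2.1.** Let $a=a(r)$ be as in (2.3). We introduce the weight that accounts for the change of dimension,
$$
m(r)=\max\{1,r/r_0\}^{\widetilde N_--N},\qquad\text{so that}\qquad\frac{m'}m=\frac{(1-a)\,n}{a\,r}.
$$
Put $F_0=-r^nU'$. Then (2.3) and (2.4) become
$$
(mF_0)'=\mu\,\frac ma\,r^nU,\qquad (mF)'\le\mu_\Omega\,\frac ma\,r^nv+m'D .
$$
We also have $FU'-F_0v'=U'D$. Therefore
$$
\big[m(FU-F_0v)\big]'\le(\mu_\Omega-\mu)\,\frac ma\,r^nUv+(mU)'D\qquad\text{a.e.} \tag{2.7}
$$

We claim that $(mU)'<0$ except at $r_0$. In $(0,r_0)$ this is clear, since $m=1$. In $(r_0,1)$, Lemma 2.1 and (1.3) give
$$
r\,q(r)>\frac{\mu r_0^2}n=\frac{\xi_N^2}n\ge n\Big(\frac1\kappa-1\Big)=\widetilde N_--N .
$$
Hence $(mU)'=mU\,(\widetilde N_--N-rq)/r<0$ there too.

The function $m(FU-F_0v)$ is locally Lipschitz in $(0,1)$ and tends to zero at both ends. Integrating (2.7), we obtain
$$
(\mu_\Omega-\mu)\int_0^1\frac ma\,r^nUv\,dr\ \ge\ \int_0^1|(mU)'|\,D\,dr\ \ge\ 0 .
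$$
Thus $\mu_\Omega\ge\mu$. If equality holds, then $D=0$ almost everywhere, and $\Omega$ is a ball by Proposition 2.1. $\Box$

**Remark 2.1.** The inequality needs no regularity of the boundary. For any bounded connected open set $\Omega$, define $\mu^-(\Omega)$, as in [2], to be the supremum of the numbers $\nu$ for which $\mathcal M(D^2w)+\nu w\le0$ has a positive solution. Exhaust $\Omega$ by domains $\Omega_j$ and normalize their eigenfunctions at a fixed point. By Harnack's inequality a subsequence converges to a positive solution in $\Omega$. Hence $\mu^-(\Omega)\ge\lim\mu^-(\Omega_j)$, and (1.2) passes to the limit.

## 3. The case of a large ellipticity ratio.

We now compare the ball with the shells $A_s=\{s<|x|<1\}$, and we write $\mu_s=\mu^-(A_s)\ge\mu$. The choice of shells is suggested by the observation in [12] that a bound on the mean curvature does not bound the enclosed volume from below. We first estimate the two eigenvalues.

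**Lemma 3.1.** *For $0<s<1$ we have*
$$
\mu\ge\frac{(n-\kappa)^2}{4\kappa},\qquad \mu_s\le\frac{n^2}{4\kappa s^2}+\frac{62}{(1-s)^2}.
$$
*In particular $\mu\ge nd/16$ if $d\ge2$.*

**Proof.** In the ball, $y=rq$ goes from $0$ to $\infty$, and by (2.2)
$$
ry'\le y^2-(d-1)y+\mu r^2/\kappa .
$$
At the first point where $y=(d-1)/2$ we have $y'\ge0$. Hence $\mu\ge\kappa(d-1)^2/4$, which is the first bound.

For the shell, let $b=n/s$. We may assume that $M=\mu_s-b^2/(4\kappa)$ is positive. By (2.2), the function $q$ associated with $A_s$ satisfies $q'\ge q^2+M$ where $q\le0$, and
$$
q'\ge M+\min\Big\{\Big(q-\frac b2\Big)^2,\ \Big(q-\frac b{2\kappa}\Big)^2\Big\}\qquad\text{where }q\ge0 .
$$
As $q$ runs from $-\infty$ to $+\infty$, we get $1-s\le(\frac\pi2+2\pi)/\sqrt M$. Thus $M\le62/(1-s)^2$. $\Box$

**Theorem 3.1.**

*(i) If $\Lambda/\lambda\ge4$, there is a shell with $\Phi(A_s)\le2016\,(\lambda/\Lambda)^{1/N}\,\Phi(B)$.*

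*(ii) If $N=2$ and $\Lambda/\lambda\ge6000$, then $\Phi(A_{4/5})<\Phi(B)$.*

*(iii) If (1.4) holds, then $\Phi(A_s)<\Phi(B)$ for $s=(\widetilde N_--1)^{-1/4}$.*

**Proof.** We have $\Phi(A_s)/\Phi(B)=(1-s^N)^{2/N}\mu_s/\mu$.

For (i), take $s=1-\sqrt\kappa/n\ge1/2$. Lemma 3.1 gives $\mu_s\le63nd\le1008\mu$, while $1-s^N\le2\sqrt\kappa$.

For (ii), Lemma 3.1 bounds the quotient by $(9/16+2232\kappa)/(1-\kappa)^2$, which is less than $1$.

We turn to (iii). Now $(1-\kappa)\log d\ge20$, so $d\ge e^{20}$ and $s=d^{-1/4}\le e^{-5}$. By Lemma 3.1 and monotonicity,
$$
nd/16\le\mu\le\mu_s\le\mu_{1/2}\le2nd. \tag{3.1}
$$
Let $W$ be the eigenfunction of $A_s$ and $q_1=-W'/W$. As before, $q=-U'/U$.

*Step 1: $W$ is convex outside $B_{2s}$.* Let $r_1$ be the first point where $nq_1=\mu_sr$, and consider $s<r<r_1$. If $nq_1\le\mu_sr/2$, then (2.2) gives $q_1'\ge q_1^2+\mu_s/2$. Otherwise it gives
$$
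q_1'\ge q_1^2\ge\tfrac12q_1^2+\tfrac18(\mu_ss/n)^2 .
$$
In both cases (3.1) yields $q_1'\ge(q_1^2+d)/32$. Hence $r_1-s\le32\pi/\sqrt d\le s$.

Moreover $\mu_ss^2>n$. So, as in Lemma 2.1, $nq_1>\mu_sr$ in $(r_1,1)$. In this interval $W$ therefore solves the equation in dimension $\widetilde N_-$:
$$
W''+\frac drW'+\frac{\mu_s}\kappa W=0. \tag{3.2}
$$

*Step 2: $q\le d$ and $q_1\le d$ in $[r_1,1/4]$.* Let $\bar q=2\mu_sr/n$. We have $q<\bar q$ near $0$, and $q_1<\bar q$ at $r_1$. If either function reached $\bar q$ at some $r\le1/4$, then by (2.2) and (3.1) its derivative there would be at most
$$
\bar q^{\,2}-\frac{\mu_s}\kappa=\mu_s\Big(\frac{4\mu_sr^2}{n^2}-\frac1\kappa\Big)<0 ,
$$
which is impossible. So both functions stay below $\bar q\le4dr\le d$.

It follows that $UW\ge e^{-d/2}U(r_1)W(r_1)$ in $[r_1,1/4]$. Since $r_1\le2s\le1/8$, we get
$$
\int_{r_1}^1r^dUW\,dr\ge8^{-d-1}e^{-d/2}\,U(r_1)W(r_1). \tag{3.3}
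$$

*Step 3: comparison of the eigenvalues.* Since $\mathcal M\le Q^-_{\kappa,1}$, we have $U''+dU'/r+\mu U/\kappa\ge0$. Together with (3.2), this gives
$$
\big[r^d(W'U-WU')\big]'\le-\frac{\mu_s-\mu}\kappa\,r^dUW\qquad\text{in }(r_1,1).
$$
Integrating, and using $q(r_1)\le d$ and $q_1(r_1)>0$, we find
$$
(\mu_s-\mu)\int_{r_1}^1r^dUW\,dr\le\kappa\,r_1^d\,\big[(q-q_1)UW\big](r_1)\le n\,(2s)^d\,U(r_1)W(r_1).
$$
By (3.3), $\mu_s-\mu\le8n(16\sqrt e\,s)^d$. Then (3.1) gives $\mu_s/\mu\le1+(27s)^d$, so that
$$
\frac{\Phi(A_s)}{\Phi(B)}\le\exp\Big((27s)^d-\frac{2s^N}N\Big).
$$
Finally, $N=\kappa d+1$ and $s/N\ge2^{-d}$, so $s^N/N\ge(s^\kappa/2)^d$. By (1.4) we have $s^{1-\kappa}\le e^{-5}<1/54$, that is, $27s<s^\kappa/2$. The exponent above is therefore negative. $\Box$

**Remark 3.1.** By (i), inequality (1.2) cannot be restored by inserting a positive constant independent of $\Lambda/\lambda$.

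## 4. Perturbations of the disc.

In this section $N=2$ and $\kappa\in(0,1)$ is arbitrary. The proof of Theorem 2.1 is no longer available, because $(mU)'$ may be positive. Instead we use the gradient map of $-\log u$. This map appears in the Alexandrov–Bakelman–Pucci approach to eigenvalue bounds [6], [10], where it gives non-sharp constants. Closeness to the disc is understood as in [11].

**Theorem 4.1.** *Let $N=2$ and $0<\lambda<\Lambda$. There is $\delta>0$ such that $\Phi(\Omega)\ge\Phi(B)$ for every convex domain with $B_{1-\delta}\subset\Omega\subset B_{1+\delta}$.*

We first rewrite the radial equation. By (2.2), the function $z=q/r$ satisfies $rz'=r^2z^2-z+\Theta(\mu-z)$. Differentiating gives $(rz')'=2rz^2+g\,rz'$ almost everywhere, with $g$ locally bounded in $(0,1)$. Near the origin $z=\mu/2+\mu^2r^2/16+\cdots$. Hence $z'>0$ throughout, that is, $q'>q/r$. In particular the Hessian of $-\log U$ is positive definite.

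Let $R:(0,\infty)\to(0,1)$ be the inverse function of $q$. For $s>0$ put
$$
a=a(R(s)),\qquad M=\mu+as^2,\qquad\tau=s/M,
$$
with $a(\cdot)$ as in (2.3). Equation (2.3) and the inequality $q'>q/r$ become
$$
R'=\frac{aR}{M(R-\tau)},\qquad R-\tau\ge a\tau . \tag{4.1}
$$

The next lemma is in the spirit of Gage's inequality [13]. We write $\langle\cdot\rangle$ for the mean over $\theta\in[0,2\pi]$, and we set $e=(\cos\theta,\sin\theta)$, $e^\perp=(-\sin\theta,\cos\theta)$.

**Lemma 4.1.** *Let $0<a\le1$, $\tau>0$ and $R-\tau\ge a\tau$. Let $\gamma(\theta)$ be a closed $C^1$ curve with signed area $\pi R^2$, and suppose $\gamma'=be+ce^\perp$ with $c>\tau$. If either $R\ge2\tau$ or $\max c-\tau\le2(R-\tau)$, then*
$$
\Big\langle\frac{ac^2+b^2}{c-\tau}\Big\rangle\ge\frac{aR^2}{R-\tau}.
$$

**Proof.** Put $X=c-\tau$, $\bar X=\langle X\rangle$ and $X_0=R-\tau$. We have to show that
$$
\bar X+\tau^2\Big\langle\frac1X\Big\rangle+\frac1a\Big\langle\frac{b^2}X\Big\rangle\ge X_0+\frac{\tau^2}{X_0}. \tag{4.2}
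$$

If $\bar X\le X_0$, then $\langle1/X\rangle\ge1/X_0$ by Jensen's inequality. The isoperimetric inequality gives $R\le\langle\sqrt{b^2+c^2}\rangle\le\langle c+b^2/(2c)\rangle$. These two facts imply (4.2).

If $\bar X>X_0\ge\tau$, then (4.2) follows from Jensen's inequality, because $t+\tau^2/t$ increases for $t\ge\tau$.

In the remaining case $X_0<\bar X$ and $X_0<\tau$, so by hypothesis $X\le2X_0<R$. Expand $c-ib=\sum Z_ke^{ik\theta}$. Since the curve is closed, $Z_{-1}=0$, and the area formula reads
$$
R^2=\sum_{k\ne-1}\frac{|Z_k|^2}{k+1}\ge\langle c\rangle^2-\big\langle(X-\bar X)^2+b^2\big\rangle .
$$
Consequently
$$
\Big\langle\frac{(X-\bar X)^2+b^2}X\Big\rangle\ge\frac{\langle c\rangle^2-R^2}{2X_0}\ge\frac{R(\bar X-X_0)}{X_0}.
$$
Now $\langle1/X\rangle=1/\bar X+\bar X^{-2}\langle(X-\bar X)^2/X\rangle$. Also, both $\tau^2/\bar X^2$ and $1/a$ are at least $\tau^2/(\bar XR)$; for the second we use $1/a\ge\tau/X_0$. Hence the left side of (4.2) is at least
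$$
\bar X+\frac{\tau^2}{\bar X}+\frac{\tau^2(\bar X-X_0)}{\bar XX_0}=\bar X+\frac{\tau^2}{X_0},
$$
and (4.2) follows. $\Box$

**Proof of Theorem 4.1.** Suppose that there are convex domains with $B_{1-\delta_j}\subset\Omega_j\subset B_{1+\delta_j}$, $\delta_j\to0$ and $\Phi(\Omega_j)<\Phi(B)$. Then $\mu^-(\Omega_j)\to\mu$. Let $u_j$ be the eigenfunctions with maximum $1$. By comparison, $u_j\le C((1+\delta_j)^2-|x|^2)$. Interior estimates [7] and uniqueness then give $u_j\to U/U(0)$ in $C^2_{\rm loc}(B)$.

By [8], the eigenfunction of $\mathcal M$ in a convex domain is log-concave. So $\varphi=-\log u_j$ is convex, and by (1.1) it satisfies
$$
\operatorname{tr}(AD^2\varphi)\le\nu+A\nabla\varphi\cdot\nabla\varphi\qquad\text{for all }\kappa I\le A\le I, \tag{4.3}
$$
with $\nu=\mu^-(\Omega_j)$. The function $(1+\varepsilon)(\varphi+\varepsilon^2|x|^2)$ has positive definite Hessian. By Young's inequality it satisfies (4.3) with $\nu+O(\varepsilon)$ in place of $\nu$.

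We choose $\varepsilon=\varepsilon_j\to0$ small enough and then dilate by a factor tending to $1$. This produces convex domains $\Omega_j'$ with $|\Omega_j'|<\pi$, and functions $\varphi_j\in C^2(\Omega_j')$ with the following properties:

- $D^2\varphi_j>0$, and $\varphi_j\to\infty$ at $\partial\Omega_j'$;
- (4.3) holds with $\nu=\mu$;
- $\varphi_j\to-\log(U/U(0))$ in $C^2_{\rm loc}(B)$.

The map $\nabla\varphi_j$ is a $C^1$ diffeomorphism of $\Omega_j'$ onto $\mathbb R^2$. Let $\gamma$ be its inverse. At the point $se$, we write the positive symmetric matrix $D\gamma=(D^2\varphi_j)^{-1}$ in the frame $(e,e^\perp)$ as
$$
D\gamma=\begin{pmatrix}\alpha&b/s\\ b/s&c/s\end{pmatrix},\qquad\text{so that}\quad\partial_\theta\,\gamma(se)=be+ce^\perp .
$$
We apply (4.3) with $A=a\,e\otimes e+e^\perp\otimes e^\perp$. It gives $ac/s+\alpha\le M\det D\gamma$. Eliminating $\alpha$ by means of $\det D\gamma=\alpha c/s-b^2/s^2$, we obtain
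$$
M\,(c-\tau)\,s\det D\gamma\ge ac^2+b^2 .
$$
In particular $c>\tau$. Define $\rho(s)$ by $\pi\rho^2=|\gamma(B_s)|$. Then
$$
\rho\rho'=\langle s\det D\gamma\rangle\ge\frac1M\Big\langle\frac{ac^2+b^2}{c-\tau}\Big\rangle. \tag{4.4}
$$

Suppose that $\rho(s)<R(s)$ for some $s$. We dilate the curve $\theta\mapsto\gamma(se)$ by the factor $t=R/\rho>1$, so that it encloses the area $\pi R^2$, and we check the hypotheses of Lemma 4.1.

If $s<q(r_0)$, then $a=1$, and (4.1) gives $R\ge2\tau$. The same inequality holds for $s$ larger than some $s_1$, because $\tau\to0$ and $R\to1$. On the compact interval $[q(r_0),s_1]$, the convergence of $\varphi_j$ shows that $c$ and $\rho$ tend uniformly to $R$, while $R-\tau$ is bounded away from zero. So there $t\max c-\tau\le2(R-\tau)$ for all large $j$.

Thus Lemma 4.1 applies for large $j$, whatever the value of $s$. Since $tc-\tau\ge t(c-\tau)$, it gives
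$$
\Big\langle\frac{ac^2+b^2}{c-\tau}\Big\rangle\ge\frac1t\Big\langle\frac{a(tc)^2+(tb)^2}{tc-\tau}\Big\rangle\ge\frac{a\rho R}{R-\tau}.
$$
By (4.4) and (4.1), we conclude that $\rho'\ge R'$ wherever $\rho<R$. Both functions vanish at $s=0$, so $\rho\ge R$ everywhere. Letting $s\to\infty$ gives $|\Omega_j'|\ge\pi$, a contradiction. $\Box$
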